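# Osculating paths and oscillating tableaux: a proof by one sweep

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrend proved that families of osculating paths in a rectangle are in bijection with generalized oscillating tableaux, with vacancies corresponding to additions of squares and osculations to deletions. We give a short, self-contained proof of this theorem, for the same bijection and in the same generality. Move a staircase across the rectangle, and switch the direction of each step of the staircase that a path crosses. The result is always the border of a Young diagram, and these diagrams form the oscillating tableau.

## 1. Previous work and what is new

The theorem below is due to Behrend [1]. It consists of his Theorem 13, the statement about deletions supplied by his Theorem 10, and his Corollary 14. (Numbering follows the arXiv version.) Behrend, Di Francesco and Zinn-Justin [2, §1.3] applied it to alternating sign matrices and descending plane partitions, referring to [1] for the proof. I know of no other proof.

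The proof in [1, §§5–14] compares different path families. It determines when one point can be added to or removed from the set of vacancies and osculations. Such a change reroutes paths along a diagonal as far as the boundary, and changes their endpoints. Controlling this takes a chain of lemmas with several case analyses (Lemmas 3–8 and 12). A separate count along diagonals (Lemma 2) is used to identify the deletions.

What is new here is the proof. We read every partition of the tableau directly from one fixed family, so no path is ever rerouted. A single six-line table then gives the tableau, injectivity, the inverse construction and the rule for deletions. One short induction shows that the inverse stays in the rectangle, and it treats all rectangles at once. The whole proof is Section 3, and it uses no result from [1]. Section 5 derives the companion results of [1], namely Theorems 15 and 16 and Corollary 17.

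The tools are classical. Coding a partition by its border is standard [6, Exercise 7.59]. Sweeping a lattice is the transfer-matrix view of the six-vertex model [3, Ch. 8]. Recording a grid of exchanges as a word with a compatible sequence is familiar from Schubert polynomials [4, 5]. The observations about neighbouring squares used in Lemma 2 and Section 5 also appear in [1, §11].

## 2. The theorem

We use matrix coordinates on $\mathbb Z^2$, and write $(i,j)\le(i',j')$ if $i\le i'$ and $j\le j'$. The *content* of $(i,j)$ is $j-i$. Points are also drawn as unit squares centred on them, and partitions are identified with their Young diagrams. Write $[m]=\{1,\dots,m\}$. Fix positive integers $a,b$ and put
$$R=[a]\times[b],\qquad n=\min(a,b),\qquad q=b-a .$$

**Paths.** Each vertex of $R$ has a left, a top, a bottom and a right edge. Along the boundary, some of these edges stick out of $R$. A *family* is a set of lattice paths with upward and rightward steps that enter $R$ from below and leave it on the right. The paths may share vertices, but they neither cross nor share edges.

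A family has *type* $(\alpha,\beta)$ if its paths enter in columns $\beta_1<\dots<\beta_r$ and leave in rows $\alpha_1<\dots<\alpha_r$. Since there are no crossings, the $k$th path runs within $R$ from $(a,\beta_k)$ to $(\alpha_k,b)$.

A vertex of $R$ is a *vacancy* if it lies on no path, and an *osculation* if it lies on two. In either case we call it *special*. Let $\mathrm{OP}(a,b,\alpha,\beta,l)$ be the set of families of type $(\alpha,\beta)$ with $l$ special vertices.

We identify a family with its set of occupied edges. The sets that occur are those that contain no edge sticking out of the left or top of $R$ and satisfy the *ice rule*: at each vertex, as many of the left and bottom edges are occupied as of the top and right edges. Indeed, the paths are recovered uniquely by following occupied edges, joining left to top and bottom to right wherever all four are occupied.

For $\alpha\subseteq[a]$ and $\beta\subseteq[b]$ of the same size $r$, let $\nu$ be the partition with Frobenius coordinates
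$$\nu=(b-\beta_1,\dots,b-\beta_r\mid a-\alpha_1,\dots,a-\alpha_r).$$
This means that $\nu$ has $r$ squares of content $0$, and that $\nu_k-k=b-\beta_k$ and $\nu'_k-k=a-\alpha_k$ for $k\le r$, where $\nu'$ is the conjugate partition. Define
$$\lambda(\alpha,\beta)=(b-\nu_a,\dots,b-\nu_1),$$
the complement of $\nu$ in $R$, rotated through $180^\circ$. Every partition contained in $R$ equals $\lambda(\alpha,\beta)$ for exactly one type.

**Tableaux.** An *oscillating tableau* of shape $\lambda$ and length $l$ is a sequence of partitions $\eta=(\eta_0=\emptyset,\eta_1,\dots,\eta_l=\lambda)$ in which each step adds or deletes one square. Its *profile* $(d_1,\dots,d_l)$ lists the contents of these squares. The profile determines $\eta$, since a partition has at most one addable or removable square of each content.

For a total order $\prec$ on $\mathbb Z$, call $k\in[l-1]$ an *ascent* if $d_k\prec d_{k+1}$, and let $\operatorname{asc}_\prec(\eta)$ be the number of ascents. The set $\mathrm{GOT}(n,\prec,\lambda,l)$ of *generalized oscillating tableaux* consists of the pairs $(t,\eta)$ in which $\eta$ has shape $\lambda$ and length $l$, and $t$ is an integer sequence with
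$$1\le t_1\le\dots\le t_l\le n,\qquad t_k=t_{k+1}\ \text{ only if }\ d_k\prec d_{k+1}.$$

A *$q$-order* is any total order $\prec$ on $\mathbb Z$ with
$$\cdots\prec q-2\prec q-1\prec q\qquad\text{and}\qquad\cdots\prec q+2\prec q+1\prec q .$$
The *level* of a point of $\mathbb Z^2$ is
$$L(i,j)=n+\max(i-a,\;j-b).$$
This is the function $L_{b-a}$ of [1].

**Theorem (Behrend).** *Let $\prec$ be any $q$-order. Given $P\in\mathrm{OP}(a,b,\alpha,\beta,l)$, list its special vertices $s_1,\dots,s_l$ by increasing level, breaking ties by the order $\prec$ on contents.*

1. *The contents of $s_1,\dots,s_l$ form the profile of an oscillating tableau $\eta$. Its $k$th step is an addition if $s_k$ is a vacancy, and a deletion if $s_k$ is an osculation.*

2. *The map $P\mapsto\big((L(s_1),\dots,L(s_l)),\eta\big)$ is a bijection*
$$\mathrm{OP}(a,b,\alpha,\beta,l)\longrightarrow\mathrm{GOT}(n,\prec,\lambda(\alpha,\beta),l).$$
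*Its inverse sends $(t,\eta)$ to the unique family whose special vertices are*
$$s_k=\big(a-n+t_k-\max(d_k-q,0),\;\; b-n+t_k-\max(q-d_k,0)\big).\tag{1}$$

3. *Summing over oscillating tableaux $\eta$ of shape $\lambda(\alpha,\beta)$ and length $l$, we have*
$$|\mathrm{OP}(a,b,\alpha,\beta,l)|=\sum_\eta\binom{n+\operatorname{asc}_\prec(\eta)}{l}.$$

## 3. The proof

### Switched words

Draw $R$ as a union of unit squares. The border of a Young diagram $D\subseteq R$ is a staircase from the bottom left corner of $R$ to the top right corner. Its north and east steps spell the *word of $D$*. This identifies the diagrams in $R$ with the words having $a$ letters N and $b$ letters E. A staircase reaches the bottom left corner of the square $(i,j)$ after $a-i+j-1$ steps. Hence:

> $(*)$ Adding a square of content $d$ inside $R$ is the same as replacing NE by EN in positions $a+d,\ a+d+1$. Deleting one is the reverse replacement.

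Each step of the border of $D$ crosses exactly one edge. Given a set of occupied edges, define the *switched word* $W(D)$ as follows:

> Take the word of $D$, and switch N $\leftrightarrow$ E at every step that crosses an occupied edge.

For a family of type $(\alpha,\beta)$,
$$W(\emptyset)\text{ is the word of }\emptyset,\qquad W(R)\text{ is the word of }\lambda(\alpha,\beta).\tag{2}$$
The first claim holds because the edges sticking out of the left and top of $R$ are empty.

The second claim restates the definition of $\lambda(\alpha,\beta)$. Read backwards, $W(R)$ is $\mathrm N^a\mathrm E^b$ switched in the positions $\alpha_k$ and $a+b+1-\beta_k$. This is the word of $\nu$. Indeed, in that word the E under column $k$ has position $a+k-\nu'_k$, and the N ending row $k$ has position $a+1+\nu_k-k$. These letters differ from those of $\mathrm N^a\mathrm E^b$ exactly when $k\le r$, and their positions are then $\alpha_k$ and $a+b+1-\beta_k$. Finally, reversing a word takes the rotated complement of its diagram.

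### The sweep

A *sweep order* is a strict total order $\lhd$ on $\mathbb Z^2$ that refines the partial order $\le$. Fix one. Call a sequence $s_1\lhd\dots\lhd s_l$ of points of $\mathbb Z^2$ *admissible* if its contents $d_1,\dots,d_l$ form the profile of an oscillating tableau $\eta$.

**Lemma 1.** *Listing the special vertices in sweep order is a bijection from the families in $R$, of all types, to the admissible sequences contained in $R$. Vacancies give additions, osculations give deletions, and a family of type $(\alpha,\beta)$ gives a tableau of shape $\lambda(\alpha,\beta)$.*

*Proof.* Visit the vertices of $R$ in sweep order. The visited vertices always form a Young diagram $D$. When a vertex $v$ of content $d$ joins $D$, only steps $a+d$ and $a+d+1$ of the border move. Before, they are NE and cross the left and top edges of $v$. Afterwards, they are EN and cross its bottom and right edges. The six cases allowed by the ice rule therefore act on these two letters of $W(D)$ as follows.

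| occupied edges at $v$ | before | after |
|---|:-:|:-:|
| none (vacancy) | NE | EN |
| all four (osculation) | EN | NE |
| left, right | EE | EE |
| bottom, top | NN | NN |
| left, top | EN | EN |
| bottom, right | NE | NE |

So the ice rule says precisely this: *either the two letters are unchanged, and $v$ is not special, or they are distinct and are exchanged, and $v$ is special.*

Given a family, $W(D)$ starts as the word of $\emptyset$. By the table and $(*)$, it remains the word of a partition. This partition gains a square at each vacancy and loses one at each osculation, the square having the same content as the vertex. It is unchanged at all other vertices. By (2), it ends as $\lambda(\alpha,\beta)$. Thus the special vertices form an admissible sequence with the stated properties.

Conversely, let $s_1\lhd\dots\lhd s_l$ be admissible and contained in $R$. Its contents lie between $1-a$ and $b-1$. So its tableau $\eta$ never uses the square $(a+1,1)$ or $(1,b+1)$, and every $\eta_k$ lies in $R$. We construct a family with these special vertices, and every choice will be forced.

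Leave the edges sticking out of the left and top of $R$ empty, and sweep. Suppose that exactly $k$ terms of the sequence have been visited and that $W(D)$ is the word of $\eta_k$. At the next vertex $v$, the left and top edges have been decided, while the bottom and right edges have not. Deciding them amounts to choosing the two new letters freely.

- If $v$ is not in the sequence, we must leave the letters unchanged.
- If $v=s_{k+1}$, we must exchange them. This is allowed: by $(*)$ they are distinct, and exchanging them gives the word of $\eta_{k+1}$.

Hence exactly one family has these special vertices. $\square$

**Lemma 2.** *Every admissible sequence satisfies $s_1\le s_k$ for all $k$.*

*Proof.* Two points whose contents differ by at most $1$ are comparable under $\le$. Since $\lhd$ refines $\le$,
$$h<k\ \text{ and }\ |d_h-d_k|\le1\quad\Longrightarrow\quad s_h\le s_k.\tag{3}$$
Every $k>1$ has such an $h$. If the square changed at step $k$ is $(1,1)$, take $h=1$. Otherwise that square has a left or upper neighbour in $\eta_{k-1}$, which was added at some step $h<k$. The lemma follows by induction on $k$. $\square$

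### Proof of the theorem

Since $L(i+1,j+1)=L(i,j)+1$, there is exactly one point of $\mathbb Z^2$ with any given level and content. Formula (1) gives the point with level $t_k$ and content $d_k$.

Order $\mathbb Z^2$ by level, breaking ties by $\prec$ on contents. This is a sweep order. To see this, start at a point of content $d$. A step right or down never lowers the level. If a step right preserves it, then $d<q$, so $d\prec d+1$. If a step down preserves it, then $d>q$, so $d\prec d-1$.

By definition, then, formula (1) identifies generalized oscillating tableaux, of all shapes, with the admissible sequences whose levels lie in $[n]$. We claim that these are exactly the admissible sequences contained in $R$.

Points of $R$ have levels between $L(1,1)=1$ and $L(a,b)=n$. Conversely, let a nonempty admissible sequence have levels $t_k\in[n]$. The inequality $L(s_k)\le n$ says that $s_k\le(a,b)$. Since $d_1=0$, we have $s_1=(t_1,t_1)\ge(1,1)$. Lemma 2 now gives $s_k\ge(1,1)$, which proves the claim.

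Parts 1 and 2 follow from Lemma 1, because the shape $\lambda(\alpha,\beta)$ determines the type.

For part 3, fix $\eta$ and add to each $t_k$ the number of ascents smaller than $k$. This maps the allowed sequences $t$ bijectively to the strictly increasing sequences of length $l$ in $[n+\operatorname{asc}_\prec(\eta)]$. $\blacksquare$

## 4. An example

The running example of [1] has $a=4$ and $b=6$. Its three paths consist of straight segments joining the following points:

- $(4,1),(3,1),(3,4),(2,4),(2,5),(1,5),(1,6)$;
- $(4,4),(3,4),(3,5),(2,5),(2,6)$;
- $(4,5),(4,6),(3,6)$.

Use the $2$-order $\cdots\prec-1\prec5\prec0\prec4\prec1\prec3\prec2$. After level $t$ has been swept, $D=[t]\times[t+2]$. Osculations are starred in the table.

| $t$ | special vertices of level $t$ | word of $D$ | $W(D)$ | partition |
|:-:|---|---|---|---|
| 0 | | NNNNEEEEEE | NNNNEEEEEE | $\emptyset$ |
| 1 | $(1,1),(1,2),(1,3)$ | NNNEEENEEE | NNNEEENEEE | $(3)$ |
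| 2 | $(2,1),(2,2),(2,3),(1,4)$ | NNEEEENNEE | NNEEENENEE | $(4,3)$ |
| 3 | $(3,4)^\ast,(2,5)^\ast$ | NEEEEENNNE | NNEENENEEE | $(3,2)$ |
| 4 | $(4,2),(4,3)$ | EEEEEENNNN | NEENNENEEE | $(3,2,2)$ |

The last column lists the terms $\eta_0,\eta_3,\eta_7,\eta_9,\eta_{11}$ of the tableau found in [1].

## 5. The companion results

**Starting from tableaux** ([1, Theorem 15]). Given $n\ge1$, $q\in\mathbb Z$ and a $q$-order $\prec$, put $a=\max(n,n-q)$ and $b=\max(n,n+q)$. The proof above treated all shapes at once, and showed that every generalized oscillating tableau comes from a family in $R$. So $\mathrm{GOT}(n,\prec,\lambda,l)$ is empty unless $\lambda\subseteq R$, that is, unless $L(\lambda'_1,\lambda_1)\le n$. If $\lambda\subseteq R$, then (1) gives a bijection onto $\mathrm{OP}(a,b,\alpha,\beta,l)$ for the unique type with $\lambda(\alpha,\beta)=\lambda$.

**Sweeping by rows or columns** ([1, Theorem 16 and Corollary 17]). Put $\lambda=\lambda(\alpha,\beta)$.

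**Proposition.** *If $\alpha=[a]$, list the special vertices row by row from the top, and from left to right in each row. Recording their rows and contents gives a bijection*
$$\mathrm{OP}(a,b,\alpha,\beta,l)\to\mathrm{GOT}(a,<,\lambda,l),$$
*with inverse given by $s_k=(t_k,t_k+d_k)$. If $\beta=[b]$, using columns instead gives a bijection onto $\mathrm{GOT}(b,>,\lambda,l)$, with inverse given by $s_k=(t_k-d_k,t_k)$. In these two cases, part 3 of the theorem holds with $<$ and $>$, respectively, in place of $\prec$.*

*Proof.* Transposition exchanges the two cases, so let $\alpha=[a]$. Then $n=a$ and $0\le\lambda_1=\beta_a-a\le q$.

The row-by-row order is a sweep order. The formula $s_k=(t_k,t_k+d_k)$ identifies $\mathrm{GOT}(a,<,\lambda,l)$ with the admissible sequences of length $l$ and shape $\lambda$ whose rows lie in $[a]$. By Lemma 1, it suffices to show that these sequences lie in $R$. Lemma 2 gives $s_k\ge s_1=(t_1,t_1)\ge(1,1)$.

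We prove $s_k\le(a,b)$ by downward induction on $k$. If $d_k\le q$, this follows from $t_k\le a$. If $d_k>q$, the square changed at step $k$ has a left neighbour in $\eta_k$, of content $d_k-1\ge\lambda_1$. That neighbour is not in $\lambda$, so it is deleted at some step $h>k$. By (3) and induction, $s_k\le s_h\le(a,b)$.

The sequences $t$ are counted as before. $\square$
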